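\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{nt}{Remark}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\bg}{{\bf g}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title{The multidimensional symbol as a limit of Toeplitz determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\phi$ and $\psi$ be smooth functions on the unit circle. The symbol of their exponentials is
\begin{equation}\label{one}
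(e^{\phi},e^{\psi})=\exp\Big(\frac1{2\pi i}\oint\phi\,d\psi\Big).
\end{equation}
It extends to functions with arbitrary winding numbers, and the tame symbol is a special case of this extension. Write $\phi=\phi_-+\hat\phi(0)+\phi_+$, separating negative and positive Fourier modes. The strong Szeg\H o theorem \cite{Sz} says that
$$
(e^{\phi_-},e^{\phi_+})=\lim_{N\to\infty}e^{-N\hat\phi(0)}\det\big(\widehat{e^{\phi}}(x-y)\big)_{1\le x,y\le N}.
$$
Thus in dimension one the symbol can be computed from determinants of finite matrices. See \cite{CP} for non-zero winding numbers, and \cite{ADK}, \cite{AP} for the determinantal description over fields and artinian rings.

In dimension $n$ the symbol has $n+1$ arguments. For an $n$-dimensional local field it is Parshin's tame symbol \cite{P}. For iterated Laurent series over a ring it is the higher Contou-Carr\`ere symbol \cite{OZ2}, \cite{GO}; see also \cite{Le}. For smooth functions on an $n$-torus it is the Beilinson regulator \cite{B2}, \cite{BM}.

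Osipov \cite{O} obtained the two-dimensional tame symbol, up to sign, as a commutator in a monoidal groupoid built from determinantal gerbes. This approach was developed in \cite{FZ}, \cite{OZ1}, \cite{OZ2}, in \cite{KNW} for smooth functions, and in \cite{BGW} for all $n$. These constructions replace the determinant by a gerbe or by a map of $K$-theory spectra. The multidimensional Szeg\H o theorems, for instance \cite{D}, \cite{Th}, do concern ordinary determinants, but they describe the volume and boundary terms for one function and do not give the symbol.

Here we show that ordinary determinants are enough in every dimension. Cut the cube $[-N,N]^n\subset\Z^n$ into $n+1$ cones. Let $D_N(g_0,\dots,g_n)$ be the determinant of the matrix whose columns in the $j$-th cone are Toeplitz columns of $g_j$; the winding numbers only move the apex of the cones. Put $f_{n+1}=1$. Our formula is
\begin{equation}\label{main}
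(f_0,\dots,f_n)=\pm\lim_{N\to\infty}\prod_{\sigma\in S_{n+2}}
D_N\big(f_{\sigma(0)},\,f_{\sigma(0)}f_{\sigma(1)},\,\dots,\,f_{\sigma(0)}\cdots f_{\sigma(n)}\big)^{\sign\sigma}.
\end{equation}
Over any noetherian ring the sequence is eventually constant, and its value is the Contou-Carr\`ere symbol (theorem~\ref{alg}). For arbitrary smooth invertible functions the formula holds when the walls of the cones are given a large fixed thickness. Thickening is not needed for functions close to monomials, nor, apart from a discrete set of values of a parameter, for $n=2$ (theorem~\ref{szego}). There is also a version for commuting operators without translation invariance (theorem~\ref{oper}). To our knowledge no formula of this kind was known for any $n\ge2$.

We use several known ideas. Additive invariants attached to a partition of space into $n+1$ cones come from Roe \cite{R} and Kitaev \cite{Ki}; see also \cite{LT}. Toeplitz matrices with slowly varying symbol go back to \cite{KMS}. The inversion of matrices by local models is the method of Simonenko and Kozak, see \cite{BS}. The description of the commutator through the Pontrjagin product is used in \cite{O}, following Breen.

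Section~\ref{cons} contains the definitions. In section~\ref{cyc} we interpret the product in (\ref{main}) as a class in group homology and count certain lattice paths. In section~\ref{lim} we prove that the contributions of the volume, the walls and the boundary cancel, so that the limit exists. In section~\ref{sym} we compute the limit. Section~\ref{cc} treats Laurent series over rings.

We do not know for which large functions the walls can be left thin when $n\ge3$. As in \cite{O}, the sign in (\ref{main}) is an explicit factor which the determinants do not produce. We treat commuting elements only, and not the whole cohomology class of \cite{O}.

\section{Construction of the determinants}\label{cons}

Let $n\ge1$ and $\Lambda=\Z^n$, with basis $e_1,\dots,e_n$ and norm $|y|=\sum|y_i|$. Let $t_1,\dots,t_n$ be the coordinates on the torus $\T^n=\{|t_i|=1\}$. We identify a smooth function $\phi=\sum\hat\phi(k)t^k$ with the matrix $\phi(x,y)=\hat\phi(x-y)$, where $x,y\in\Lambda$. Put
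$$
\res(\phi\,\dlog t_1\wedge\dots\wedge\dlog t_n)=\hat\phi(0).
$$

Every smooth invertible function has the form $t^me^{\phi}$ with $m\in\Lambda$. Let $G=\Lambda\times C^\infty(\T^n)$ be the group of such functions together with a choice of $\phi$. For $g=t^me^\phi\in G$ and $\lambda\in\C$ put $g^\lambda=t^me^{\lambda\phi}$.

Let $\varepsilon:\Lambda^{n+1}\to\{\pm1\}$ be the multiadditive map whose value on a tuple of basis vectors is $-1$ exactly when all of $e_1,\dots,e_n$ occur in it.

\begin{defin}
For $f_i=t^{m_i}e^{\phi_i}\in G$, $0\le i\le n$, put
\begin{multline}\label{theta}
\theta(f_0,\dots,f_n)=\sum_{i=0}^n(-1)^i\res\big(\phi_i\,\dlog t^{m_0}\wedge\dots\wedge\dlog t^{m_{i-1}}\\
\wedge\dlog f_{i+1}\wedge\dots\wedge\dlog f_n\big).
\end{multline}
The symbol is $(f_0,\dots,f_n)=\varepsilon(m_0,\dots,m_n)\exp\theta(f_0,\dots,f_n)$.
\end{defin}

This is the usual explicit expression for the regulator of $\{f_0,\dots,f_n\}$ on $\T^n$.

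For $y\in\Lambda$ define the {\em colour} $c(y)\in\{0,\dots,n\}$ as the position of the first maximal term in the sequence $0,y_1,\dots,y_n$, positions being counted from $0$. The $n+1$ colour classes are our cones.

Fix an integer $L\ge1$, the {\em thickness}, and let $Q=\{0,\dots,L-1\}^n$. Let $B_N=[-N,N]^n\cap\Lambda$ and $B_\infty=\Lambda$. For $p,y\in\Lambda$ and $N\le\infty$ define a column vector $\rho^{N,p}(y)\in\R^{n+1}$ by
$$
\rho^{N,p}_j(y)=L^{-n}\,\#\{x\in(y+Q)\cap B_N:\ c(x-p)=j\},\qquad 0\le j\le n.
$$
We write $\rho=\rho^{\infty,0}$. The coordinates of $\rho^{\infty,p}(y)=\rho(y-p)$ add up to $1$.

Given matrices $b_y$ indexed by $y\in\Lambda$, we denote by $\Op(b_y)$ the matrix whose $y$-th column is the $y$-th column of $b_y$.

\begin{defin}
Let $\bg=(g_0,\dots,g_n)\in G^{n+1}$, where $g_j=t^{m_j}e^{\phi_j}$. The apex of $\bg$ is $p=\big((m_1)_1,\dots,(m_n)_n\big)\in\Lambda$. Put
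$$
\Phi_N(\bg)=\Op\Big(\exp\sum_{j=0}^n\rho_j^{N,p}(y)\,\phi_j\Big).
$$
For $N<\infty$ let $D_N(\bg)$ be the principal minor of $\Phi_N(\bg)$ on the finite set $B_N-Q$.
\end{defin}

The columns of $\Phi_N(\bg)$ outside $B_N-Q$ are those of the unit matrix. For $L=1$ no logarithms are involved: with $u_j=t^{-m_j}g_j$ we have
\begin{equation}\label{thin}
D_N(\bg)=\det\big(\hat u_{c(y-p)}(x-y)\big)_{x,y\in B_N}.
\end{equation}

\begin{defin}
For elements $f_0,\dots,f_n$ of an abelian group $H$ put $f_{n+1}=1$ and
$$
Z(f_0,\dots,f_n)=\sum_{\sigma\in S_{n+2}}\sign\sigma\cdot\big(f_{\sigma(0)},\,f_{\sigma(0)}f_{\sigma(1)},\,\dots,\,f_{\sigma(0)}\cdots f_{\sigma(n)}\big)\in\Z[H^{n+1}].
$$
For $Z=\sum n_\alpha\bg_\alpha\in\Z[G^{n+1}]$ put $D_N(Z)=\prod D_N(\bg_\alpha)^{n_\alpha}$, provided that the factors are invertible. We write $\Pi_N(f_0,\dots,f_n)=D_N(Z(f_0,\dots,f_n))$.
\end{defin}

\begin{nt}{\em
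Take $n=L=1$, $f_0=1+at^{-1}$ and $f_1=1+bt$, where $|a|,|b|<1$. Four of the six matrices are unitriangular. The other two give
$$
\Pi_N(f_0,f_1)=\frac{D_N(f_0,f_0f_1)}{D_N(f_1,f_0f_1)}=1+ab+\dots+(ab)^N.
$$
This tends to $(1-ab)^{-1}=(f_0,f_1)$.}
\end{nt}

Far from the origin some colour is always missing. All cancellations below come from this fact.

\begin{lemma}\label{absent}
Let $P\subset\Lambda$ be finite. For every $y$ with $|y|$ large enough there is a colour $j$ with the following property. If $|z-y|\le|y|/2n$, $p\in P$ and $N\le\infty$, then $\rho_j^{N,p}(z)=0$. Moreover $\rho^{N,p}(z)=\rho^{N,p'}(z)$ for every $p'\in P$ such that $p'_i=p_i$ for $i\ne j$.
\end{lemma}
\proof
Let $j$ be the position of a minimal term of $0,y_1,\dots,y_n$. The maximal term exceeds it by at least $|y|/n$. Replacing $y$ by $z+q-p$ with $q\in Q$ changes this difference by at most $|z-y|+|q|+|p|<|y|/n$. So the $j$-th term is still not maximal, and the colour is determined by the other terms.
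\qed

\section{Cycles and homology of groups}\label{cyc}

Let $H$ be an abelian group. An element of $\Z[H^{n+1}]$ is a {\em cycle} if it is killed by each of the $n+1$ maps to $\Z[H^n]$ which omit one entry. The cycles form a group $M(H)$, on which $H$ acts diagonally.

For $h\in H$ and $0\le r\le n+1$ let $\xi_r(h)\in H^{n+1}$ have the entry $h$ in positions $j\ge r$ and the entry $1$ elsewhere. In the commutative ring $\Z[H^{n+1}]$ we have
\begin{equation}\label{det}
Z(f_0,\dots,f_n)=\det\big(\xi_r(f_i)\big)_{0\le r,i\le n+1}=\det\big(\xi_r(f_i)-1\big)_{0\le r,i\le n}.
\end{equation}

\begin{prop}\label{multi}
The element $Z(f_0,\dots,f_n)$ is a cycle. If $S$ is an $H$-invariant homomorphism from $M(H)$ to an abelian group, then $S(Z(f_0,\dots,f_n))$ is multiadditive and alternating in $f_0,\dots,f_n$.
\end{prop}
\proof
After the entry $j$ is omitted, the rows $j$ and $j+1$ of the first matrix in (\ref{det}) coincide. Hence $Z$ is a cycle.

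The $(n+1)$-st tensor power of the augmentation $\Z[H]\to\Z$, viewed as a complex with two terms, gives an exact sequence
$$
0\to M(H)\to C_n\to\dots\to C_0\to\Z\to0,\qquad C_n=\Z[H^{n+1}].
$$
All $C_i$ are free $H$-modules. So the kernel of the map of coinvariants $M(H)_H\to(C_n)_H$ is $H_{n+1}(H,\Z)$, functorially in $H$. Expanding the second determinant in (\ref{det}) along the row $r=0$, we see that $Z$ lies in this kernel.

The group $H_{n+1}(\Z^{n+1},\Z)$ is generated by the Pontrjagin product of the basis vectors. By functoriality, the class of $Z(f_0,\dots,f_n)$ is therefore a fixed integer multiple of the Pontrjagin product of $f_0,\dots,f_n$. This product is multiadditive and alternating \cite[Ch.~V]{Br}.
\qed

Let $0\le l\le n$, and let $I=\{s_{l+1},\dots,s_n\}$ be a set of $n-l$ distinct indices from $\{1,\dots,n\}$. For a function $F$ of the apex $p$ put
$$
\nabla F=\sum_{J\subset I}(-1)^{|I\setminus J|}F\Big(\sum_{s\in J}e_s\Big).
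$$
Let $\delta_0,\dots,\delta_n$ be the standard basis of $\R^{n+1}$. For points $x_0,\dots,x_l\in\Lambda$ define
$$
w_N(x_0,\dots,x_l)=\nabla\det\big(\rho^{N,p}(x_0),\dots,\rho^{N,p}(x_l),\delta_{s_{l+1}},\dots,\delta_{s_n}\big).
$$

\begin{prop}\label{count}
\begin{enumerate}
\item The functions $w_N$ are uniformly bounded and tend to $w_\infty$ pointwise. They vanish unless $|x_0|\le C(1+\max|x_i-x_0|)$, where $C$ does not depend on $N$.
\item For $k_1,\dots,k_l\in\Lambda$ and $\tau\in S_l$ put $v_i^\tau=k_{\tau(1)}+\dots+k_{\tau(i)}$. Then
$$
\sum_{\tau\in S_l}\sign\tau\sum_{y\in\Lambda}w_\infty(y,y+v_1^\tau,\dots,y+v_l^\tau)=\det(k_1,\dots,k_l,e_{s_{l+1}},\dots,e_{s_n}).
$$
\end{enumerate}
\end{prop}
\proof
In item~1 only the vanishing needs a proof. If the inequality fails and $C$ is large, lemma~\ref{absent} gives a colour $j$ which is missing at all $x_i$. If $j\notin I$, the $j$-th row of the matrix is zero. If $j\in I$, the determinant does not depend on $p_j$, and $\nabla$ kills it.

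We prove item~2. Fix $v_0,\dots,v_l\in\Lambda$ and let
$$
F(y)=\det\big(\rho(y+v_0),\dots,\rho(y+v_l),\delta_{s_{l+1}},\dots,\delta_{s_n}\big).
$$
If $F(y)\ne0$, every colour outside $I$, including $0$, occurs at a bounded distance from $y$. Hence the coordinates of $y$ outside $I$ are bounded, and those in $I$ are bounded above. For $s\in I$ the function $F$ does not depend on $y_s$ when $y_s\ll0$. So the sum of $w_\infty(y+v_0,\dots,y+v_l)$ over $y$ telescopes in the directions $s\in I$, and it equals
$$
\omega(v'_0,\dots,v'_l)=\sum_{y\in\Lambda'}\det\big(\rho'(y+v'_0),\dots,\rho'(y+v'_l),\delta_{s_{l+1}},\dots,\delta_{s_n}\big).
$$
Here $\Lambda'\simeq\Z^l$ is the lattice of the coordinates outside $I$, and $v_i'$ is the projection of $v_i$. The vector $\rho'$ is defined like $\rho$, using only the colours outside $I$.

The function $\omega$ is translation invariant. The $l+1$ coordinates of $\rho'$ add up to $1$, so $\omega$ is a homogeneous $l$-cocycle of $\Lambda'$. The left side of item~2 is its value on the Pontrjagin product of $k'_1,\dots,k'_l$. Averaging each vertex over the translations from a cube is an equivariant chain map of the standard resolution of $\Q$ which lifts the identity. Therefore the class of $\omega$ does not depend on $L$.

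By multiadditivity and alternation it remains to consider $L=1$ and $k_i=e_{s_i}$, where $s_1<\dots<s_l$ are the indices outside $I$. A path $y,y+v_1^\tau,\dots,y+v_l^\tau$ in $\Lambda'$ contributes only if its vertices have different colours. A step $e_s$ either preserves the colour or changes it to $s$. So the colours must be $0,s_{\tau(1)},\dots,s_{\tau(l)}$, in this order. This forces $y_s\le0<y_s+1$ for all $s\notin I$, that is, $y=0$. The rule for equal terms then forces $s_{\tau(1)}>\dots>s_{\tau(l)}$. This unique path contributes
$$
\sign\tau\cdot\det(\delta_0,\delta_{s_{\tau(1)}},\dots,\delta_{s_{\tau(l)}},\delta_{s_{l+1}},\dots,\delta_{s_n})=\det(e_{s_1},\dots,e_{s_n}).
$$
\qed

\section{Passage to the limit}\label{lim}

For a matrix $X$ indexed by $\Lambda\times\Lambda$ and $s\ge0$ put
$$
\|X\|_s=\sup_y\sum_x(1+|x-y|)^s|X(x,y)|.
$$
These norms are submultiplicative, they are finite on smooth functions, and $\|\Op(b_y)\|_s\le\sup_y\|b_y\|_s$. We call a set of matrices {\em bounded} if it is bounded in each of the norms. We need two estimates.

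\medskip
(A) We have $\|X^r\|_s\le r^{s+1}\|X\|_s\|X\|_0^{r-1}$, because $(1+|\sum_{i=1}^rk_i|)^s\le r^s\sum_i(1+|k_i|)^s$. So if $X$ runs over a bounded set with $\sup\|X\|_0<1$, then the matrices $(1+X)^{-1}$ are bounded.

\medskip
(B) Suppose that the columns of $X$ at distance less than $R$ from $y$ are zero. Then
$$
\sum_x(1+|x-y|)^s|(XY)(x,y)|\le(1+R)^{-s'}\|X\|_s\|Y\|_{s+s'}.
$$

Let $U\subset\C^e$ be a connected open set containing $0$. A {\em family of cycles} $Z^\lambda$, $\lambda\in U$, is the image of a fixed cycle of some abelian group $H$ under homomorphisms $h\mapsto t^{m(h)}e^{\phi(h,\lambda)}$. We require that $\phi(h,\lambda)$ be holomorphic in $\lambda$ for all our norms and that $\phi(h,0)=0$.

\begin{defin}
The family is stable if the following holds on every compact subset of $U$. For all tuples $\bg$ occurring in the family, all large $N$ and $N=\infty$, the matrices $\Phi_N(\bg)$ are invertible and their inverses are bounded.
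\end{defin}

Let $\partial$ be the derivative along a coordinate of $U$. Put
$$
E_N(\bg,y)=\big(\partial\Phi_N(\bg)\cdot\Phi_N(\bg)^{-1}\big)(y,y),
$$
and extend this linearly in $\bg$.

\begin{prop}\label{conv}
For a stable family there is a holomorphic function $D(Z^\lambda)$ without zeros such that
$$
D_N(Z^\lambda)=D(Z^\lambda)+O(N^{-s})
$$
for every $s$, locally uniformly on $U$. Moreover
\begin{equation}\label{var}
\partial\log D(Z^\lambda)=\sum_{y\in\Lambda}E_\infty(Z^\lambda,y),
\end{equation}
and this series converges absolutely.
\end{prop}
\proof
For finite $N$ the matrix $\Phi_N(\bg)$ is block triangular, with one finite diagonal block and one unit block. Hence $\partial\log D_N(\bg)=\sum_yE_N(\bg,y)$.

Suppose that two of our matrices $\Phi$ and $\Phi'$ have the same columns at distance less than $R$ from $y$, identically in $\lambda$. We have
$$
\partial\Phi\cdot\Phi^{-1}-\partial\Phi'\cdot\Phi'^{-1}
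=\big(\partial(\Phi-\Phi')-\partial\Phi\cdot\Phi^{-1}(\Phi-\Phi')\big)\,\Phi'^{-1}.
$$
By (B), the corresponding values of $E$ at $y$ differ by $O(R^{-s})$ for every $s$.

Let $|y|$ be large, and take $j$ from lemma~\ref{absent}. Since $Z^\lambda$ is a cycle, it is a finite sum of differences $\bg-\bg'$ in which the two tuples differ only in the entry $j$. By the lemma, $\Phi_N(\bg)$ and $\Phi_N(\bg')$ have the same columns at distance less than $|y|/2n$ from $y$. Therefore
$$
E_N(Z^\lambda,y)=O\big((1+|y|)^{-s}\big),
$$
uniformly in $N$, including $N=\infty$.

If $|y|\le N/2$ and $N$ is large, then $\Phi_N(\bg)$ and $\Phi_\infty(\bg)$ have the same columns at distance less than $N/4$ from $y$. So $E_N(\bg,y)-E_\infty(\bg,y)=O(N^{-s})$ for these $y$. Summing over all $y$ and taking $s>n$, we obtain
$$
\partial\log D_N(Z^\lambda)=\sum_yE_\infty(Z^\lambda,y)+O(N^{n-s}).
$$
Since $D_N(Z^0)=1$, the proposition follows by integration along paths in $U$.
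\qed

\begin{prop}\label{stab}
Every family of cycles is stable near $\lambda=0$. For $f_i=t^{m_i}e^{\phi_i}$, the family $Z(f_0^\lambda,\dots,f_n^\lambda)$ is stable on each of the following sets:
\begin{enumerate}
\item the disc $|\lambda|\sum_i\|\phi_i\|_0<\log2$, for any $L$;
\item the disc $|\lambda|<2$, if $L\ge L_0$, where $L_0$ depends only on $n$ and the $\|\phi_i\|_1$;
\item the whole plane $\C$, if $L=1$ and $n=1$;
\item the complement of a closed discrete subset of $\C$, if $L=1$ and $n=2$.
\end{enumerate}
\end{prop}
\proof
The first assertion follows from (A). So does item~1, because $\|\Phi_N-1\|_0\le\exp(|\lambda|\sum\|\phi_i\|_0)-1$.

In the other cases it is enough to construct bounded right inverses which are holomorphic in $\lambda$. For finite $N$ a right inverse is two-sided by the block triangular form. For $N=\infty$ it is two-sided near $\lambda=0$, and hence everywhere by analytic continuation.

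Suppose that for each $y$ we have matrices with $\Phi_y\Psi_y=1$. Then
\begin{equation}\label{patch}
\Phi\cdot\Op(\Psi_y)=1+K,\qquad K=\Op\big((\Phi-\Phi_y)\Psi_y\big).
\end{equation}

For item~2 write $\Phi_N=\Op(b_y)$, and take $\Phi_y=b_y$ and $\Psi_y=b_y^{-1}$. We have $|\rho_j^{N,p}(z)-\rho_j^{N,p}(y)|\le|z-y|/L$. So the $z$-th column of $\Phi_N-b_y$ has $\ell^1$-norm at most $C|z-y|/L$. Hence $\|K\|_0\le CL^{-1}\sup_y\|b_y^{-1}\|_1\le1/2$ for large $L$, and (A) applies.

Now let $L=1$. A {\em wall matrix} is a matrix $W=e^{\alpha}1_Y+e^{\beta}1_{\Lambda\setminus Y}$, where $\alpha,\beta$ are smooth functions and $Y=\{\ell\ge r\}$ for a linear form $\ell$ on $\Lambda$. Write $\alpha-\beta=\psi_++\psi_-$, where the Fourier modes of $\psi_+$ lie in $\{\ell\ge0\}$ and those of $\psi_-$ lie in $\{\ell<0\}$. Then
$$
W\cdot\big(e^{-\psi_+}1_Y+e^{\psi_-}1_{\Lambda\setminus Y}\big)=e^{\beta+\psi_-}.
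$$
Thus $W$ has a right inverse, which is entire in $\lambda$ when $\alpha,\beta$ are linear in $\lambda$. Up to translation, only finitely many wall matrices will occur.

If $n=1$ and $N$ is large, then on every ball of radius $N/4$ the matrix $\Phi_N$ has the columns of a wall matrix. So (\ref{patch}), (B) and (A) give item~3.

Let $n=2$. For $v\in\{-1,0,1\}^2$ let $\Phi^v$ be the columnwise limit of $t^{-Nv}\Phi_Nt^{Nv}$ as $N\to\infty$. In particular $\Phi^0=\Phi_\infty$. Far from the origin the walls of $\Phi^v$ are finitely many rays with different directions. So there is $\eta>0$ such that, for large $|y|$, the matrix $\Phi^v$ has the columns of a wall matrix $\Phi_y$ at distance less than $\eta|y|$ from $y$. For the remaining $y$ take $\Phi_y=1$.

By (B), the resulting matrix $K$ in (\ref{patch}) is rapidly decreasing in both indices. It is therefore a compact operator on $\ell^1(\Lambda)$. It is entire in $\lambda$ and vanishes at $\lambda=0$. By the analytic Fredholm theorem, $1+K$ is invertible outside a closed discrete set of $\lambda$. The identity
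$$
(1+K)^{-1}=1-K+K(1+K)^{-1}K
$$
shows that the inverse is locally bounded in all our norms. We remove these sets for the finitely many $v$ and $\bg$. On the complement every $\Phi^v$ has a holomorphic right inverse.

Finally, decrease $\eta$ if necessary and let $N$ be large. On every ball of radius $\eta N$ the matrix $\Phi_N$ has the columns of a wall matrix or of a translate of some $\Phi^v$. Applying (\ref{patch}), (B) and (A) once more gives item~4.
\qed

\section{The symbol as a limit of determinants}\label{sym}

For $Z\in M(G)$ let $Z^\lambda$ be its image under $g\mapsto g^\lambda$. Let $S(Z)$ be the germ at $\lambda=0$ of $\log D(Z^\lambda)$, normalized to vanish at $0$. By propositions~\ref{conv} and~\ref{stab}, $S$ is a homomorphism defined on the whole of $M(G)$.

\begin{prop}\label{inv}
The homomorphism $S$ is $G$-invariant. Hence $S(Z(f_0,\dots,f_n))$ is multiadditive and alternating.
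\end{prop}
\proof
Multiplication of all entries of $\bg$ by $t^m$ moves the apex by $m$, so it conjugates $\Phi_\infty(\bg)$ by a translation. This does not change the sum (\ref{var}).

For a smooth function $\psi$ consider the family $e^{\mu\psi}Z^\lambda$ with two parameters, and let $\partial=\partial/\partial\mu$. Since $\sum_j\rho_j=1$, we have $\Phi_\infty(e^{\mu\psi}\bg)=e^{\mu\psi}\Phi_\infty(\bg)$. So $E_\infty=\psi(y,y)$ for every tuple. The coefficients of a cycle add up to zero, and hence every term of (\ref{var}) vanishes. Thus $D(e^{\mu\psi}Z^\lambda)$ does not depend on $\mu$, and we may put $\mu=\lambda$.

The last assertion follows from proposition~\ref{multi}.
\qed

\begin{prop}\label{value}
We have $S(Z(f_0,\dots,f_n))=\theta(f_0^\lambda,\dots,f_n^\lambda)$.
\end{prop}
\proof
We first consider
$$
F(\lambda_0,\dots,\lambda_l)=\log D\big(Z(e^{\lambda_0\phi_0},\dots,e^{\lambda_l\phi_l},t_{s_{l+1}},\dots,t_{s_n})\big),
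$$
where $0\le l\le n$ and the $s_i$ are distinct. This function is holomorphic near $0$. By proposition~\ref{inv},
$$
F(r_0\lambda,\dots,r_l\lambda)=r_0\cdots r_l\,F(\lambda,\dots,\lambda)
$$
for all integers $r_i$. Comparing homogeneous parts, we find $F=\gamma\lambda_0\cdots\lambda_l$. By proposition~\ref{conv}, $\gamma$ is the limit of the coefficients $\gamma_N$ of $\lambda_0\cdots\lambda_l$ in $\log D_N(Z)$. We compute these from $\log D_N(\bg)=\tr\log\Phi_N(\bg)$.

Expand the second determinant in (\ref{det}) as
$$
Z=\sum_{r\in S_{n+1}}\sign r\prod_{i\le l}\big(\xi_{r(i)}(e^{\lambda_i\phi_i})-1\big)\prod_{i>l}\big(\xi_{r(i)}(t_{s_i})-1\big).
$$
Multiplication by $\xi_j(t_s)$ moves the apex by $e_s$ if $s\ge j$, and does not change the matrix otherwise. So the second product acts as $\nabla$ if $s_i\ge r(i)$ for all $i>l$, and as zero otherwise.

In the first product only the term containing all the exponentials contributes to $\gamma_N$. Let $P_j$ be the diagonal matrix with entries $\sum_{j'\ge j}\rho_{j'}^{N,p}(y)$. Modulo the squares of the $\lambda_i$, the matrix attached to this term is
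$$
\Phi_N=1+\sum_{\emptyset\ne J\subset\{0,\dots,l\}}\ \prod_{i\in J}\lambda_i\phi_i\cdot\prod_{i\in J}P_{r(i)}.
$$
Consider a term of $\tr\log\Phi_N$ which involves a set $J$ containing two elements $i,i'$. It is unchanged when $r(i)$ and $r(i')$ are interchanged, so it cancels in the sum over $r$. By cyclicity of the trace, the remaining terms give
$$
(-1)^l\sum_{\tau\in S_l}\tr\big(\phi_0P_{r(0)}\,\phi_{\tau(l)}P_{r(\tau(l))}\cdots\phi_{\tau(1)}P_{r(\tau(1))}\big).
$$

Write each trace as a sum over closed paths $x_0,\dots,x_l$. The sum over $r$ is then a determinant with rows $j=0,\dots,n$. Its column $0$ is $(P_j(x_l))_j$, and its column $\tau(i)$ is $(P_j(x_{i-1}))_j$ for $1\le i\le l$. For $i>l$ its column $i$ has ones in the rows $j\le s_i$ and zeros elsewhere. Subtracting from each row the next one replaces these columns by the vectors $\rho^{N,p}$ and $\delta_{s_i}$. Putting the first $l+1$ columns in the order $x_0,\dots,x_l$ gives the sign $(-1)^l\sign\tau$. Hence
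\begin{equation}\label{gamma}
\gamma_N=\sum_{\tau\in S_l}\sign\tau\sum_{x_0,\dots,x_l}\phi_0(x_0,x_l)\prod_{i=1}^l\phi_{\tau(i)}(x_i,x_{i-1})\cdot w_N(x_0,\dots,x_l).
\end{equation}

By item~1 of proposition~\ref{count} and dominated convergence, $\gamma$ is given by (\ref{gamma}) with $N=\infty$. By item~2,
\begin{align*}
\gamma&=\sum_{k_0+\dots+k_l=0}\hat\phi_0(k_0)\cdots\hat\phi_l(k_l)\det(k_1,\dots,k_l,e_{s_{l+1}},\dots,e_{s_n})\\
&=\res\big(\phi_0\,d\phi_1\wedge\dots\wedge d\phi_l\wedge\dlog t_{s_{l+1}}\wedge\dots\wedge\dlog t_{s_n}\big).
\end{align*}

It follows that
$$
S(Z(e^\phi,g_1,\dots,g_n))=\res\big(\lambda\phi\,\dlog g_1^\lambda\wedge\dots\wedge\dlog g_n^\lambda\big)
$$
for all $g_i\in G$, since both sides are multiadditive and alternating in the $g_i$. Also $S(Z(t^{m_0},\dots,t^{m_n}))=0$, because all the matrices involved equal $1$. Splitting off $e^{\phi_0},e^{\phi_1},\dots$ in turn gives the sum (\ref{theta}).
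\qed

\begin{lemma}\label{const}
Let $L=1$. Multiplying each $f_i$ by an invertible constant $c_i$ multiplies $\Pi_N$ by $\prod c_i^{d_i(N)}$. The integers $d_i(N)$ depend only on $N$ and $m_0,\dots,m_n$, and for large $N$ they equal
$$
d_i=(-1)^i\det(m_0,\dots,m_{i-1},m_{i+1},\dots,m_n).
$$
\end{lemma}
\proof
The constants rescale the columns in (\ref{thin}). This gives the factor $\prod c_i^{d_i(N)}$. Apply propositions~\ref{conv} and~\ref{value} with $\phi_i=1$ and all other $\phi_{i'}=0$. They show that $e^{\lambda d_i(N)}\to e^{\lambda d_i}$ uniformly near $\lambda=0$. Hence $d_i(N)\to d_i$.
\qed

\begin{Th}[Szeg\H o theorem for the symbol]\label{szego}
Let $f_i=t^{m_i}e^{\phi_i}$, $0\le i\le n$, be smooth invertible functions on $\T^n$. In each of the following cases the determinants in $\Pi_N$ are non-zero for large $N$, and
$$
(f_0,\dots,f_n)=\varepsilon(m_0,\dots,m_n)\,\Pi_N(f_0,\dots,f_n)+O(N^{-s})\qquad\text{for every }s.
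$$
\begin{enumerate}
\item The functions are arbitrary, and $L\ge L_0$ is fixed. Here $L_0$ depends only on $n$ and the $\|\phi_i\|_1$.
\item $L=1$ and $\sum_i\sum_{k\ne0}|\hat\phi_i(k)|<\log2$.
\item $L=1$ and $n=1$.
\end{enumerate}
If $L=1$ and $n=2$, the same conclusion holds for $(f_0^\lambda,f_1^\lambda,f_2^\lambda)$, for all $\lambda$ outside a closed discrete subset of $\C$.
\end{Th}
\proof
Multiplying the $f_i$ by constants $c_i$ multiplies the symbol by $\prod c_i^{d_i}$. So in case~2 lemma~\ref{const} allows us to assume that $\hat\phi_i(0)=0$.

In each case proposition~\ref{stab} now gives a connected open set on which the family $Z(f_0^\lambda,\dots,f_n^\lambda)$ is stable, and which contains $0$ and the required values of $\lambda$. By proposition~\ref{conv} the products $\Pi_N$ converge on this set, at the stated rate, to a holomorphic function. By proposition~\ref{value} this function agrees near $0$ with the entire function $\exp\theta(f_0^\lambda,\dots,f_n^\lambda)$. So they agree on the whole set.
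\qed

The definition of $\Pi_N(e^{a_0},\dots,e^{a_n})$ makes sense for any commuting matrices $a_i$ with finite norms; all apexes are then $0$.

\begin{Th}\label{oper}
Let $a_0,\dots,a_n$ be pairwise commuting matrices on $\Lambda$ with $\|a_i\|_s<\infty$ for all $s$. Suppose that $L$ is large enough or that $\sum\|a_i\|_0<\log2$. Then $\Pi_N(e^{a_0},\dots,e^{a_n})$ tends to $e^\gamma$, where
$$
\gamma=\sum_{\tau\in S_n}\sign\tau\sum_{x_0,\dots,x_n}a_0(x_0,x_n)\prod_{i=1}^na_{\tau(i)}(x_i,x_{i-1})\cdot\det\big(\rho(x_0),\dots,\rho(x_n)\big).
$$
\end{Th}
\proof
Replace $G$ by the vector space spanned by the $a_i$. The proofs of proposition~\ref{conv}, of items~1 and~2 of proposition~\ref{stab}, and of the invariance under exponentials in proposition~\ref{inv} use only commutativity and the finiteness of the norms. The same is true of the derivation of (\ref{gamma}) with $l=n$. Thus the limit for $\lambda a_0,\dots,\lambda a_n$ is $\exp(\gamma\lambda^{n+1})$ near $\lambda=0$, and we continue analytically to $\lambda=1$.
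\qed

\begin{nt}{\em
For $n=L=1$ we have $\gamma=\tr(a_0[P,a_1])$, where $P$ is the projection onto the positive half-line. This is Tate's residue \cite{T}, and $e^\gamma$ is the expression in the determinant formula of Pincus and Helton--Howe \cite{HH}. For general $n$, the number $\gamma$ is a counterpart for cones of Beilinson's trace formula for the residue \cite{B1}.}
\end{nt}

\section{The Contou-Carr\`ere symbol}\label{cc}

Let $A$ be a commutative ring and ${\cal L}(A)=A((t_1))\dots((t_n))$. Order $\Lambda$ lexicographically, comparing the last coordinates first. The support of every element of ${\cal L}(A)$ is well ordered. We use the following facts from \cite{GO} (see \cite{OZ2} for $n=2$).
\begin{enumerate}
\item If $A$ has connected spectrum, every unit of ${\cal L}(A)$ has the form $c\,t^m(1+v)$, where $c\in A^*$, $m\in\Lambda$ and $v=\sum_{k\ne0}a_kt^k$. The part of $v$ with $k<0$ is nilpotent, and so are its coefficients. The exponent $m$ is additive.
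\item The symbol $CC_n:({\cal L}(A)^*)^{n+1}\to A^*$ is functorial in $A$. For a $\Q$-algebra $A$ and units $f_i=c_it^{m_i}(1+v_i)$ of the above form,
\begin{equation}\label{GO}
CC_n(f_0,\dots,f_n)=\varepsilon(m_0,\dots,m_n)\cdot\prod_ic_i^{d_i}\cdot\exp\theta.
\end{equation}
Here $\theta$ is given by (\ref{theta}) with $\phi_i=\log(1+v_i)$.
\end{enumerate}

We take $L=1$ and define $D_N$ over $A$ by (\ref{thin}). Modulo the nilradical the matrix in (\ref{thin}) is triangular with invertible diagonal. Hence $D_N\in A^*$, and $\Pi_N$ is defined.

\begin{Th}\label{alg}
Let $A$ be a ring with connected spectrum and nilpotent nilradical. Then for all units $f_0,\dots,f_n$ of ${\cal L}(A)$ and all sufficiently large $N$,
$$
CC_n(f_0,\dots,f_n)=\varepsilon(m_0,\dots,m_n)\,\Pi_N(f_0,\dots,f_n).
$$
In particular this holds on each connected component of a noetherian ring.
\end{Th}
\proof
Let $\Sigma$ be the union of the supports of the $v_i$, and suppose that the $e$-th power of the nilradical is zero. By functoriality we may replace $A$ by $R[c_0^{\pm1},\dots,c_n^{\pm1}]$, where
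$$
R=\Z[a_{i,k}:\ 0\le i\le n,\ k\in\Sigma]\,\big/\,(a_{i,k}:\ k<0)^e,\qquad v_i=\sum_{k\in\Sigma}a_{i,k}t^k.
$$
This ring has a basis of monomials over $\Z$. So we may check the equality after tensoring with $\Q$, where (\ref{GO}) applies. By lemma~\ref{const}, whose rescaling of columns is valid over any ring, we may put $c_i=1$.

Give $a_{i,k}$ the weight $k$. We claim that only finitely many monomials of weight zero are non-zero in $R$. By Neumann's lemma \cite{N}, the finite sums of positive elements of $\Sigma$ form a well ordered set, and each of them arises in only finitely many ways. Also, zero can be written in only finitely many ways as a sum with one term from each of finitely many well ordered sets. A non-zero monomial has fewer than $e$ factors of negative weight, so the claim follows.

Let $R_0$ be the subring spanned by these monomials. Its non-constant monomials generate a nilpotent ideal. The $(x,y)$ entry in (\ref{thin}) has weight $x-y$, so each $D_N$ lies in $R_0$ and has constant term $1$. Hence $\Pi_N\in R_0$. Likewise $\exp\theta\in R_0\otimes\Q$. Setting to zero all variables which do not occur in $R_0$ changes neither side. So we may assume that the $v_i$ are Laurent polynomials in $t$, with finitely many variables $a=(a_{i,k})$ as coefficients.

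Now give $a$ small complex values. Then $\Pi_N$ and $\exp\theta$ are holomorphic functions of $a$, and the two elements to be compared are the images of their Taylor series at $0$. By propositions~\ref{conv} and~\ref{stab} and theorem~\ref{szego}, $\Pi_N\to\exp\theta$ uniformly near $a=0$. So the Taylor coefficients converge.

The Taylor coefficients of $\Pi_N$ are integers, since each $D_N$ is an integral polynomial with constant term $1$. Therefore each of them is eventually equal to the corresponding coefficient of $\exp\theta$. Only finitely many coefficients survive in $R_0$, and the theorem follows.
\qed

\begin{nt}{\em
\begin{enumerate}
\item If $A$ is a field and $n=2$, then for large $N$ the product $\Pi_N$ equals the commutator computed in \cite[Theorem~2]{O}. Theorem~\ref{alg} expresses this commutator, and its extension to artinian rings, by $24$ ordinary determinants.
\item The proof shows directly that the Taylor series of $\exp\theta$ in the $a_{i,k}$ has integer coefficients. In \cite{GO} this was deduced from algebraic $K$-theory.
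\item Applying the theorem to the rings $\Z/p^e$, one sees that $\Pi_N$ converges $p$-adically for all units of the $p$-adic completion of $\Z_p[t_1^{\pm1},\dots,t_n^{\pm1}]$. So the same determinants compute the complex, the $p$-adic and the formal symbol.
\end{enumerate}}
\end{nt}

\end{document}
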